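\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\A}{{\cal A}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Exact Sensitivity of the Discrete BFKL Pomeron\\[2mm] to a Heavy Threshold}

\vspace{8mm}
{\bf Abstract}
\end{center}

We determine, without the semi-classical approximation, how a threshold at a large mass $M$ affects BFKL evolution with running coupling and an infrared phase condition. In leading order we prove that supersymmetry multiplies the high Regge intercepts by $7/3$ for every $M$, and that no change of the infrared phase or of the impact factor can imitate a threshold exactly. Nevertheless, each fixed intercept and the full amplitude change only by $1/M^2$ times logarithms, and we obtain both leading terms in closed form. Power suppression is also proved in next-to-leading order with collinear resummation. For $M=10$ TeV and $x\ge10^{-4}$, an explicit leading-order bound limits the change to $1.3\times10^{-3}$ of the scale set by the pomeron growth. Earlier semi-classical work reported effects of about $10\%$.

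\section{Introduction}

At small Bjorken $x$ the gluon density evolves in the rapidity $Y=\ln(1/x)$ according to the BFKL equation \cite{BFKL}. If the coupling runs and an infrared condition is imposed, the singularities of the partial waves at positive $\omega$ are Regge poles $\omega_n$ \cite{L86}. The $n$-th eigenfunction oscillates up to a transverse momentum which grows exponentially with $n$. All but the first few poles therefore depend on the coupling far above the energy of any collider.

Kowalski, Lipatov and Ross \cite{KLR} proposed to use this dependence to search for new particles. They found that an $N=1$ supersymmetric (SUSY) threshold at $M=10$ TeV leaves the first two intercepts unchanged and multiplies the high ones by $7/3$. They reported changes of about $10\%$ in the gluon density at HERA, argued that infrared parameters cannot absorb them entirely, and contrasted this with the decoupling theorem \cite{AC}. Later papers \cite{KLR14,KLR15,KLRS} included the continuum at negative $\omega$ and corrected the normalization of the eigenfunctions. Ref.~\cite{KLR15} again concluded that the gluon density changes measurably.

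All of these threshold calculations are semi-classical. The separation of infrared from ultraviolet physics has been studied exactly for kernels with two or four collinear poles \cite{CCS}, and the spectrum of the full kernel has been studied numerically \cite{LLS,RSS}. To our knowledge, the dependence of the amplitude on $M$ has not been determined for the full kernel.

We determine it here. Let the slope of $1/\bar\alpha_s$ in $\ln k^2$ drop from $\beta$ to $\beta'$ at $k=M$. Our main result is that, in leading order (LO) and for $M\to\infty$, the amplitude changes by
\beq
\delta\A(Y)\simeq(\beta-\beta')\,\bar\alpha_s^2(M)\,\frac{k_0^2}{M^2}\,P_uP_d\,
\frac YL\,I_2\big(2\sqrt{LY}\big),\qquad L=\frac2\beta\ln\frac1{\bar\alpha_s(M)} .
\label{main}
\eeq
Here $k_0$ is the infrared scale, $P_u$ and $P_d$ are explicit moments of the impact factors, and $I_2$ is a Bessel function. The factor $7/3$ holds in the same theory. Thus the spectral effect of ref.~\cite{KLR} is exact, but its unsuppressed part cancels in the amplitude.

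In Section 2 we formulate the phase condition for the full kernel and derive the shifts of the poles and of the amplitude. We also prove power suppression in next-to-leading order (NLO), and show that the gluon density in any window of momenta fixes the coupling at all higher momenta. Section 3 gives a bound with explicit constants and applies it to the HERA region. In Section 4 we discuss the earlier calculations and the limits of our results. Section 5 is a summary.

\section{The Discrete Pomeron with a Heavy Threshold}

We use $t=\ln(k^2/k_0^2)>0$ and write $a(t)=\bar\alpha_s=3\alpha_s/\pi$ and $w=1/a$. At one loop $w$ is positive, continuous, increasing and piecewise linear, with slope $\beta$ above the top quark. A further threshold at $T=\ln(M^2/k_0^2)$ replaces it by
\beq
w_M=1/a_M=w-v,\qquad v(t)=\Delta\,(t-T)_+,\qquad \Delta=\beta-\beta',
\eeq
where $0<\beta'<\beta$ and $z_+=\max(z,0)$. For SUSY, $\beta=7/12$ and $\beta'=1/4$.

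With the Hermitian ordering of ref.~\cite{KLR} the LO Hamiltonian is $H=\sqrt a\,K_\kappa\sqrt a$, with $K_\kappa$ defined below. The amplitude is
\beq
\A(Y)=\int_{\re\omega=\sigma}\frac{d\omega}{2\pi i}\,e^{\omega Y}\A_\omega,\qquad
\A_\omega=\langle\Phi_u,G_\omega\Phi_d\rangle,\qquad G_\omega=(\omega-H)^{-1}.
\label{amp}
\eeq
The contour lies to the right of all singularities, so all the poles and the continuum are included. Unless stated otherwise, the impact factors are real, have unit norm in $L^2(dt)$, and vanish above $t_1=\ln(k_1^2/k_0^2)<T-1$.

A label $M$ marks the theory with the threshold, and $\delta\A=\A^M-\A$. Operators are defined by their quadratic forms. The letter $C$ denotes constants independent of $T$ and $\omega$.

\subsection{The LO kernel and the infrared phase}

With $p_m=m+\frac12$, the characteristic function is
\beq
\chi(\nu)=2\Psi(1)-\Psi(\tfrac12+i\nu)-\Psi(\tfrac12-i\nu)
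=\sum_{m\ge0}\left[\frac{2p_m}{p_m^2+\nu^2}-\frac2{m+1}\right].
\label{chi}
\eeq
Off the diagonal the corresponding kernel is $j(t-s)$, where
$$j(z)=\sum_m e^{-p_m|z|}=\frac1{2\sinh(|z|/2)}$$
(see \cite{MO,PMS}). Termwise integration gives, for $0<\mu<\frac12$,
\beq
\chi(0)+\int_{\mathbb R}j\,(\cosh\mu z-1)\,dz=\chi(i\mu)\equiv\chi_\mu,\qquad
\int_{\mathbb R}j\,\sinh\mu|z|\,dz=\pi\tan\pi\mu .
\label{moments}
\eeq

In ref.~\cite{KLR} the infrared phase is imposed on the semi-classical solution. To impose it on the operator, let $D_\kappa=-d^2/dt^2$ with the boundary condition $f'(0)=\kappa f(0)$, and replace $\nu^2$ by $D_\kappa$ in eq.~(\ref{chi}). The kernel of $2p(p^2+D_\kappa)^{-1}$ is $e^{-p|t-s|}+\frac{p-\kappa}{p+\kappa}e^{-p(t+s)}$. Hence
\beq
K_\kappa=K+B_\kappa,\qquad B_\kappa(t,s)=\sum_m r_me^{-p_m(t+s)},\qquad r_m=\frac{p_m-\kappa}{p_m+\kappa},
\label{Kk}
\eeq
where $K$ is the usual kernel restricted to $t,s>0$. The wave $\sin(\nu t+\eta)$ is an exact eigenfunction of $K_\kappa$, with eigenvalue $\chi(\nu)$, when $\nu\cot\eta=\kappa$. A phase $\eta(\omega)$ is therefore implemented by $\kappa(\omega)=\nu\cot\eta(\omega)$ with $a(0)\chi(\nu)=\omega$.

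We allow any $\kappa(\omega)$, the same in both theories, for which the $r_m$ are analytic and uniformly bounded, $|r_m|\le b$, in a right half plane. Every constant phase qualifies, since $\nu\to\pm i/2$ at large $\omega$. Then $|B_\kappa|\le b\,j(t+s)\le b/(t+s)$, and Hilbert's inequality gives $\|B_\kappa\|\le\pi b$.

When discussing poles, and in Section 3, we take $\kappa\in[0,\infty]$ independent of $\omega$. In that case $K_\kappa$ is self-adjoint, $K_\kappa\le\chi(0)$ and $b=1$.

\subsection{Threshold effects on the high poles}

For $\omega>0$ the number ${\cal N}_M(\omega)$ of eigenvalues above $\omega$ is the largest dimension of a subspace on which $K_\kappa-\omega w_M$ is positive. Let $\nu_\omega(t)$ be the positive root of $\chi(\nu)=\omega w_M(t)$, or zero if there is none. It is non-increasing in $t$ and smaller than the zero $\nu_0$ of $\chi$.

Cut the half line into intervals of length $\ell$. As a form, $D_\kappa$ lies between the sums of the Neumann and of the Dirichlet Laplacians of these intervals. Inversion reverses operator inequalities, so by eq.~(\ref{chi}) $K_\kappa$ is bracketed in the opposite order. On each interval the comparison operators have eigenvalues $\chi(\pi m/\ell)$, with $m\ge1$ for Dirichlet and $m\ge0$ for Neumann conditions.

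Replace $w_M$ by its maximum or minimum on each interval and count. At most $1+C/(\omega\ell)$ intervals contribute, each with a rounding error of at most one. The Riemann sums of $\nu_\omega$ differ from its integral by at most $\nu_0\ell$. Taking $\ell=\omega^{-1/2}$ gives, uniformly in $M$,
\beq
{\cal N}_M(\omega)=\frac1\pi\int_0^\infty\nu_\omega(t)\,dt+O(\omega^{-1/2}),\qquad\omega\to0 .
\eeq
At fixed $M$ the integral equals $(\beta'\omega)^{-1}\int_0^{\nu_0}\chi\,d\nu+O(1)$. Without the threshold $\beta'$ is replaced by $\beta$. Therefore, {\it for every $M$,}
\beq
\omega_n^M/\omega_n=\beta/\beta'+O(n^{-1/2}),\qquad n\to\infty .
\label{ratio}
\eeq
This proves the factor $7/3$ found in ref.~\cite{KLR}.

The opposite order of limits gives a different answer. Choose $\theta_1^2+\theta_2^2=1$ with slopes $O(1/T)$, where $\theta_1=1$ below $T/2$ and $\theta_1=0$ above $T$. The operator $K_\kappa-\sum_i\theta_iK_\kappa\theta_i$ has the kernel $\frac12K_\kappa(t,s)\sum_i(\theta_i(t)-\theta_i(s))^2$, and hence norm $O(T^{-2})$. This standard localization gives
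$$K_\kappa-\omega w_M\le\theta_1\big(K_\kappa-\omega w+CT^{-2}\big)\theta_1
+\theta_2^2\big(\chi(0)-\omega w(T/2)+CT^{-2}\big).$$
The last term is non-positive for large $T$. Since also $w_M\le w$, we obtain ${\cal N}(\omega)\le{\cal N}_M(\omega)\le{\cal N}(\omega-CT^{-2})$, so that
\beq
\omega_n^M\to\omega_n\qquad(M\to\infty,\ n\ \mbox{fixed}).
\label{conv}
\eeq
The rate is found in Section 2.5.

\subsection{A bound valid in LO and NLO}

Consider any finite sum $H=\sum_i\lambda_i(t)K_i\lambda_i(t)$ with bounded, real, piecewise Lipschitz $\lambda_i$. The $K_i$ may depend analytically on $\omega$. We require two properties, uniformly in a right half plane:
\begin{itemize}
\item[(a)] $\re\langle f,K_if\rangle\le C\|f\|^2$ and $|\im\langle f,K_if\rangle|\le C\|f\|^2$.
\item[(b)] For bounded Lipschitz $\theta$, the commutator $[K_i,\theta]$ has the kernel $K_i(t,s)(\theta(s)-\theta(t))$. Here $|K_i(t,s)|\le J(t-s)$, with
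$J(z)=C\big(1+z^2+\big|\ln|z|\big|\big)j(z)$.
\end{itemize}
New physics replaces the $\lambda_i$ by uniformly bounded functions $\lambda_i^M$ which equal $\lambda_i$ for $t<T$.

This class contains $\sqrt aK_\kappa\sqrt a$. It also contains the resummed NLO kernel $a\tilde\chi_0(\nu,\omega)+a^2\xi(\nu)$ of Section 2.3 of ref.~\cite{KLR} (see \cite{FL,Salam}), symmetrically ordered and with or without $B_\kappa$. Indeed, $\tilde\chi_0$ is $\chi$ with $\frac12\pm i\nu$ shifted by $\omega/2$, and its kernel is $j(z)e^{-\omega|z|/2}$. It obeys (a) because $\re\Psi(z)\ge\Psi(\frac12)$ and $|\im\Psi(z)|\le\pi/2$ for $\re z\ge\frac12$.

The function $\xi$ is real. Its unbounded part is a quadratic polynomial in $\chi$ with negative leading coefficient, and its poles at $\nu=\pm i/2$ are of order at most three. The term $\chi^2$ accounts for the logarithm in $J$, and the poles for the factor $z^2$. We use one term $\lambda_i\xi_i\lambda_i$ for each particle content, with $\lambda_i=a$ between the relevant thresholds and zero elsewhere. Two-loop running and the gluino and squark terms are then included.

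By (a), $\|G_\omega\|\le2/|\omega|$ for $\re\omega\ge\sigma$ with $\sigma$ large. Fix $\mu<\frac12$ and let $\phi=\mu\min(t,R)$. By (b), the norm of $e^\phi He^{-\phi}-H$ is at most $C\int J(z)(e^{\mu|z|}-1)dz$, independently of $R$. After increasing $\sigma$, a Neumann series and the limit $R\to\infty$ give
\beq
\|e^{\mu t}G_\omega\Phi\|\le\frac C{|\omega|}\,\|e^{\mu t}\Phi\| .
\label{CT}
\eeq
This is the method of Combes and Thomas \cite{CT}. The same bound holds for $G^M_\omega$ and for the adjoints.

Now let $\theta=1$ below $T-1$ and $\theta=0$ above $T$, with $\theta$ linear in between. Since $\theta\lambda_i^M=\theta\lambda_i$,
\beq
G^M_\omega\theta-\theta G_\omega=G_\omega^M(H^M\theta-\theta H)G_\omega
=\sum_iG^M_\omega\lambda_i^M[K_i,\theta]\lambda_iG_\omega .
\label{geo}
\eeq
The commutator vanishes unless $\max(t,s)>T-1$, and there
$$e^{-\mu(t+s)}\le e^{-2\mu(T-1)}e^{\mu|t-s|}.$$
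Since $J(z)\min(1,|z|)e^{\mu|z|}$ is integrable, $\|e^{-\mu t}[K_i,\theta]e^{-\mu t}\|\le Ce^{-2\mu T}$. Between the impact factors the left side of eq.~(\ref{geo}) is $\delta\A_\omega$. We apply eq.~(\ref{CT}) to both Green functions and integrate over $\omega$. {\it For every $\mu<\frac12$ there are thus $C$ and $\sigma$, independent of $M$, such that in LO and in NLO}
\beq
|\delta\A_\omega|\le\frac C{|\omega|^2}\left(\frac{k_1^2}{M^2}\right)^{2\mu},\qquad
|\delta\A(Y)|\le Ce^{\sigma Y}\left(\frac{k_1^2}{M^2}\right)^{2\mu}.
\label{general}
\eeq

The photon impact factor has a tail, but $\|e^{\mu t}\Phi\|$ is finite for it. In such cases we add $G_\omega^M(1-\theta)-(1-\theta)G_\omega$ to eq.~(\ref{geo}), and eq.~(\ref{CT}) gives $|\delta\A_\omega|\le Ce^{-2\mu T}/|\omega|$. By Plancherel's theorem the same power of $M$ then bounds $e^{-\sigma Y}\delta\A$ in $L^2(dY)$.

\subsection{The ultraviolet tail}

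We return to LO. The function $f=\sqrt a\,G_\omega\Phi$ obeys
\beq
(\omega w-K_\kappa)f=\sqrt w\,\Phi ,
\label{feq}
\eeq
and an eigenfunction obeys the same equation with $\Phi=0$. The DGLAP form of $f$ at large $t$ is well known \cite{CCS,KLR14}. We need it with an error that is uniform in $\omega$, for $\re\omega$ bounded below by a positive number. Put
\beq
F=e^{t/2}f,\qquad N(t)=r_0\int_0^\infty e^{-s/2}f\,ds+\int_0^tF\,ds,\qquad
E=F-\frac N{\omega w}.
\eeq
The function $N$ plays the role of the integrated gluon density. For $t<0$ we set $F=0$, and continue $N$ and $w$ as constants.

We have $e^{z/2}j(z)=\Theta(z)+j_1(z)$, where $\Theta$ is the step function and $j_1(z)=1/(e^{|z|}-1)$. Correspondingly $e^{t/2}Kf=\int_0^tF\,ds+\widehat KF$, where
$$\widehat KF(t)=\int_{\mathbb R}j_1(z)\,[F(t+z)-F(t)]\,dz$$
is a non-positive operator with symbol $2\Psi(1)-\Psi(1+i\nu)-\Psi(1-i\nu)$. The term $m=0$ of $B_\kappa$ supplies the constant in $N$, and the other terms are exponentially small. For $t>t_1+1$, eq.~(\ref{feq}) therefore becomes
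\beq
(\omega w-\widehat K)E=\widehat K\,\frac N{\omega w}+O\big(e^{-t}\|f\|\big).
\label{Eeq}
\eeq

For large $\tau$ define $\rho=e^{-3|t-\tau|/4}$, the local norm $[h]=\|\rho h\|$, and $\varepsilon=e^{-\tau/8}\|f\|$. The norms $[F]$, $[N]$ and $[E]$ are finite because $f\in L^2$. The region $t<\tau/2+1$ contributes $O(\varepsilon)$ to each of them.

Let $\zeta$ be $\rho$ times a linear cutoff which rises from 0 at $\tau/2$ to 1 at $\tau/2+1$. Since $|z|e^{3|z|/4}j_1(z)$ is integrable,
$$[\widehat Kh]\le C[h'],\qquad \|(\zeta\widehat K-\widehat K\zeta)E\|\le C[E].$$
Since $\widehat K\le0$ and $\re\omega>0$,
$$\big|\langle\zeta E,(\omega w-\widehat K)\zeta E\rangle\big|\ge|\omega|\,w(\tau/2)\,\|\zeta E\|^2 .$$
We test eq.~(\ref{Eeq}) against $\zeta^2E$ and use $(N/w)'=F/w-Nw'/w^2$. This gives
\beq
[E]\le\frac C{|\omega|\tau}\left([E]+\frac{[F]}{|\omega|\tau}+\frac{[N]}{|\omega|\tau^2}\right)+C\varepsilon .
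\eeq
The definition of $E$ gives $[F]\le[E]+C[N]/\tau+C\varepsilon$. Young's inequality applied to $N(t)-N(\tau)=\int_\tau^tF\,ds$ gives $[N]\le C(|N(\tau)|+[F])$. For large $\tau$ these three inequalities combine to
\beq
[E]\le\frac{C\,|N(\tau)|}{|\omega|^2\tau^3}+C\varepsilon .
\eeq

Let $q=1/(\beta\omega)$ and $X=w^{-q}N$, so that $X'=w^{-q}E$ above the top threshold. For $\tau\le t\le\tau+1$ it follows that
\beq
|X(t)-X(\tau)|\le C\tau^{-3}|X(\tau)|+Ce^{-\tau/8}\|f\| .
\label{X}
\eeq
The coefficients are summable over unit steps in $\tau$. Hence $X$ has a limit $c$, with $|c|\le C\|f\|$ and $|X(\tau)-c|\le C\tau^{-2}\|f\|$. As $F=E+w^{q-1}X/\omega$, we arrive at
\beq
\Big\|F-\frac c\omega\,w^{q-1}\Big\|_{L^2(\tau,\tau+1)}
\le C\|f\|\left(\frac{\tau^{\re q-3}}{|\omega|}+e^{-\tau/8}\right).
\label{tail}
\eeq

\subsection{The leading power}

We begin with a simple eigenvalue $\omega_n$. Normalize its eigenfunction by $\int wf_n^2\,dt=1$, and call its tail coefficient $c_n$. For $g=\sqrt{w_M}f_n$ we have
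$$H^Mg=\omega_ng+\omega_n\sqrt{a_M}\,vf_n .$$
The mean value of $H^M$ in this state is $\omega_n/(1-V)$, with $V=\int vf_n^2\,dt$. The variance is at most $\omega_n^2a(T)\|vf_n\|^2/(1-V)$.

We use the Kato--Temple inequality \cite{Kato}. If exactly one point of the spectrum lies within a distance $d$ of the mean value, it differs from the mean by at most the variance divided by $d$. By eq.~(\ref{conv}), $d$ can be taken independent of $T$. We evaluate $V$ and $\|vf_n\|$ by applying eq.~(\ref{tail}) on each unit interval above $T$, with $\int_0^\infty ze^{-z}dz=1$. The variance is smaller by the factor $a(T)=O(1/T)$. {\it The shift of the pole is therefore}
\beq
\omega_n^M-\omega_n=\frac\Delta{\omega_n}\,\frac{k_0^2}{M^2}\;
\bar\alpha_s(M)^{\,2-2/(\beta\omega_n)}\,\big[c_n^2+O(1/T)\big].
\label{pole}
\eeq

For the leading pole the coefficient cannot vanish. The off-diagonal kernel of $K_\kappa$ is positive, so by the Perron--Frobenius argument $\omega_1$ is simple and $f_1\ge0$. Then $N(\infty)=\int(e^{t/2}+r_0e^{-t/2})f_1\,dt>0$. If $c_1$ were zero, summing eq.~(\ref{X}) from infinity would give $X=O(e^{-\tau/8})$ and $N(\infty)=0$. Thus even the first intercept moves, although the semi-classical quantization condition leaves it fixed.

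We now turn to the amplitude. The kernel in eq.~(\ref{feq}) is symmetric, and the source is the same in the two theories. Subtracting the two equations gives the exact relations
\beq
\delta\A_\omega=\omega\int v\,f_uf_d^M\,dt,\qquad
f^M_d-f_d=\omega\sqrt{a_M}\,G^M_\omega\sqrt{a_M}\;vf_d .
\label{exact}
\eeq
Replacing $f_d^M$ by $f_d$ in the first therefore costs at most $C|\omega|a(T)\|vf_u\|\|vf_d\|$. We insert eq.~(\ref{tail}), with $\|f\|\le C/|\omega|$, and find {\it uniformly for $\re\omega\ge\sigma$}
\beq
\delta\A_\omega=\Delta\,\frac{k_0^2}{M^2}\left[\frac{c_uc_d}\omega\,w(T)^{2q-2}
+O\Big(\frac{T^{2\re q-3}}{|\omega|^3}\Big)+O\Big(\frac{e^{-T/10}}{|\omega|}\Big)\right].
\label{pw}
\eeq
Since $N(T)\simeq c\,w(T)^q$, the leading term is the product of the two gluon densities at the scale $M$ and the hard coefficient $\Delta\,\bar\alpha_s^2(M)k_0^2/(\omega M^2)$.

To invert the Mellin transform, fix $Y>0$ and take $\sigma\ge4/\beta$. The first error in the bracket integrates to $O(T^{-5/2})$. The second integrates to $O(Te^{-T/10})$ over $|\omega|\le e^T$. For $|\omega|>e^T$ the leading term is negligible, and eq.~(\ref{general}) with $\mu=\frac14$ bounds the contribution to $\delta\A(Y)$ by $O(e^{-3T/2})$.

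It remains to integrate the leading term. The coefficient $c(\omega)$ is analytic, being a uniform limit of analytic functions. Suppose that $r_0(\omega)$ has a limit $r$ as $\omega\to\infty$, as it does for constant $\kappa$ or constant phase. Then $\omega f\to\sqrt a\,\Phi$ in $L^2$ and $q\to0$, while $|\omega X(\tau)-\omega c|\le C\tau^{-2}$ uniformly. Hence
\beq
\omega\,c(\omega)\to P=\int\sqrt a\;\Phi\,\big(e^{t/2}+re^{-t/2}\big)\,dt .
\label{P}
\eeq
We have $w(T)^{2q}=e^{L/\omega}$, and expanding this exponential gives
\beq
\int\frac{d\omega}{2\pi i}\,\frac{e^{\omega Y+L/\omega}}{\omega^3}=\frac YL\,I_2\big(2\sqrt{LY}\big).
\label{bessel}
\eeq
Move the contour to $\omega=\sqrt{L/Y}\,(1+is)$. There the integral of the modulus is
$$\frac Y{2\pi L}\int\frac{ds}{(1+s^2)^{3/2}}\exp\Big[\sqrt{LY}\Big(1+\frac1{1+s^2}\Big)\Big].$$
By Laplace's method this is asymptotic to the right side of eq.~(\ref{bessel}) as $L\to\infty$. The limit (\ref{P}) may therefore be taken under the integral, and {\it at fixed $Y$, as $M\to\infty$,}
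\beq
\delta\A(Y)=\Delta\,\bar\alpha_s^2(M)\,\frac{k_0^2}{M^2}\,\frac YL\,I_2\big(2\sqrt{LY}\big)\,\big[P_uP_d+o(1)\big].
\label{sharp}
\eeq
This is eq.~(\ref{main}). For positive impact factors and $\kappa\ge0$ we have $P_uP_d>0$. The bound (\ref{general}) is then false for every $\mu>\frac12$, so its limiting exponent is optimal.

\subsection{Can the infrared imitate a threshold?}

Take two LO theories with continuous couplings $w$ and $\tilde w$. We now allow them different boundary parameters $\kappa,\tilde\kappa$ and different impact factors, both supported below $t_1$. Suppose that $w=\tilde w$ and $f=\tilde f$ on an interval $(t_2,t_3)$ above $t_1$, for a single $\omega\ne0$. We adapt the antilocality argument used for non-local inverse problems \cite{GRSU,HLW}.

Let $h=f-\tilde f$. On $(t_2,t_3)$, eq.~(\ref{feq}) gives
\beq
0=K_\kappa f-K_{\tilde\kappa}\tilde f=\sum_m\big(A_m^-e^{-p_mt}+A_m^+e^{p_mt}\big),
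\label{laurent}
\eeq
where
$$A_m^+=\int_{t_3}^\infty e^{-p_ms}h\,ds,\qquad
A_m^-=\int_0^{t_2}e^{p_ms}h\,ds+\int_0^\infty e^{-p_ms}(r_mf-\tilde r_m\tilde f)\,ds .$$
Up to a factor $e^{t/2}$, this is a convergent Laurent series in $e^t$. All its coefficients must vanish. Polynomials in $e^{-s}$ are dense, so $A_m^+=0$ for all $m$ implies $h=0$ above $t_3$.

Eq.~(\ref{laurent}) then holds for all $t>t_2$, and so $(w-\tilde w)f=0$ there. If $w\ne\tilde w$ at some point, $f$ vanishes on an interval. The same argument with $\tilde f=0$ then shows that $f$ vanishes at all larger $t$, so that $c(\omega)=0$.

We conclude that {\it if $c(\omega)\ne0$, the gluon density and the coupling in any window above $t_1$ determine the coupling at all higher momenta, whatever the infrared phase and the impact factor.} By eq.~(\ref{P}) the condition holds at large $\omega$ whenever $P\ne0$.

\section{The HERA Region}

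\subsection{General considerations}

Eq.~(\ref{sharp}) is asymptotic in $M$ at fixed $Y$. To treat a given mass and arbitrarily small $x$ we need explicit constants. Let $\kappa\ge0$ be fixed and suppose that
\beq
\omega_1,\ \omega_1^M\le\omega_*,\qquad a(t),\ a_M(t)\le a_0+a_1e^{-2\mu t},\qquad
\sigma>\max(\omega_*,\chi_\mu a_0).
\label{hyp}
\eeq
The following estimates hold in either theory. For an increasing function $\varphi\ge0$, the bound $|B_\kappa|\le j(t+s)$ implies
\beq
\int_0^\infty|K_\kappa(t,s)|\,\varphi(|t-s|)\,ds\le\int_{\mathbb R}j(z)\,\varphi(|z|)\,dz ,
\label{schur}
\eeq
because $K$ covers the range $z<t$ and $B_\kappa$ the range $z>t$.

Let $g(y)=e^{yH}\Phi$, $h=e^{2\phi}$ with $\phi=\mu\min(t,R)$, and $W(y)=\int h|g|^2dt$. With $\psi=\sqrt{ha}\,g$,
$$\tfrac12W'=\langle\psi,K_\kappa\psi\rangle
+\iint K_\kappa(t,s)\big[\cosh(\phi(t)-\phi(s))-1\big]\bar\psi(t)\psi(s)\,dt\,ds .$$
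By eqs.~(\ref{moments}) and (\ref{schur}), the right side is at most
$$\chi_\mu\|\psi\|^2\le\chi_\mu\big(a_0W+a_1e^{2\omega_*y}\big).$$
We multiply by $e^{-2\sigma y}$, integrate, and use $W(0)\le e^{2\mu t_1}$:
\beq
\int_0^\infty e^{-2\sigma y}W\,dy\le\overline W\equiv
\frac{e^{2\mu t_1}+\chi_\mu a_1/(\sigma-\omega_*)}{2(\sigma-\chi_\mu a_0)} .
\label{W}
\eeq

Next let $g_\omega=G_\omega\Phi$ and $h_1=(h-e^{2\mu t_1})_+$, which vanishes on the support of $\Phi$. We test $(\omega-H)g_\omega=\Phi$ against $h_1g_\omega$ and take the imaginary part. Only the commutator of $H$ with $h_1$ contributes, and
$$|h_1(t)-h_1(s)|\le2\sqrt{h(t)h(s)}\,\sinh\mu|t-s| .$$
Eqs.~(\ref{moments}) and (\ref{schur}) therefore give
$$|\im\omega|\int h_1|g_\omega|^2dt\le\pi\tan\pi\mu\int(a_0h+a_1)|g_\omega|^2dt .$$
On the contour, $|\omega|\le\sigma+|\im\omega|$. Plancherel's theorem and eq.~(\ref{W}) then yield
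\beq
\int\frac{d\,\im\omega}{2\pi}\,|\omega|\int h_1|g_\omega|^2dt\le
Z\equiv\sigma\overline W+\pi\tan\pi\mu\left[a_0\overline W+\frac{a_1}{2(\sigma-\omega_*)}\right].
\label{Z}
\eeq

We may now let $R\to\infty$. Above $T$ we have $\sqrt{aa_M}\le a(T)$ and $h_1\ge e^{2\mu(t-T)}(e^{2\mu T}-e^{2\mu t_1})$. Moreover $ze^{-2\mu z}\le1/(2\mu e)$. The Cauchy--Schwarz inequality in the first of eqs.~(\ref{exact}) gives, {\it for all $Y$ and $M$,}
\beq
|\delta\A(Y)|\le\frac{\Delta\,\bar\alpha_s(M)\,Z}{2\mu e\,\big(e^{2\mu T}-e^{2\mu t_1}\big)}\;e^{\sigma Y}.
\label{explicit}
\eeq

For any $\mu<\frac12$ we can choose $a_0=\omega_1/(2\chi_\mu)$. Once $a(T)\le a_0$, the condition on the couplings holds with an $a_1$ independent of $M$. With $\omega_*=\omega_1^M$ and $\sigma=\omega_*+1/(1+Y)$ we obtain
\beq
|\delta\A(Y)|\le C\,(1+Y)\,e^{\omega_1^MY}\left(\frac{k_0^2}{M^2}\right)^{2\mu},
\label{uniform}
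\eeq
with $C$ independent of $Y$. Relative to the growth of the leading pole, smaller $x$ gains at most one power of $\ln(1/x)$.

\subsection{Results for $N=1$ supersymmetry}

We take $\mu=\frac14$, so that $e^{2\mu t}=k/k_0$ and $\chi_\mu=6\ln2$. The scale $k_0$ then cancels in eq.~(\ref{explicit}). We set $k_1=10$ GeV and assume
\beq
\omega_1^M\le0.4,\qquad \bar\alpha_s(k)\le0.12+\frac{0.6\ {\rm GeV}}k .
\label{inputs}
\eeq
For comparison, the LO intercept quoted in ref.~\cite{KLR15} is $0.389$. The second condition holds in both theories for the one-loop coupling with $\alpha_s(M_Z)=0.118$ and $k_0\ge0.6$ GeV. Indeed, $k(\bar\alpha_s-0.12)$ then has a maximum of $0.49$ GeV, near $k=17$ GeV.

With $\sigma=0.65$, and momenta in GeV, we have $\chi_\mu a_0<0.5$ and $\chi_\mu a_1<2.5$. Hence $\overline W<66.7$ and $Z<73$. For $\Delta=\frac13$, eq.~(\ref{explicit}) becomes
\beq
\frac{|\delta\A(Y)|}{e^{0.4Y}\,\|\Phi_u\|\,\|\Phi_d\|}\le
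\frac{18\ {\rm GeV}}{M-10\ {\rm GeV}}\;\bar\alpha_s(M)\;x^{-1/4}.
\label{number}
\eeq
Table~\ref{tab} evaluates this for four of the masses considered in ref.~\cite{KLR}.

\begin{table}[h]
\begin{center}
\begin{tabular}{||c|c|c||}\hline
$M$ (TeV)&$\bar\alpha_s(M)$&bound for $x\ge10^{-4}$\\ \hline\hline
3&0.077&$4.7\times10^{-3}$\\ \hline
10&0.070&$1.3\times10^{-3}$\\ \hline
30&0.064&$3.9\times10^{-4}$\\ \hline
90&0.059&$1.2\times10^{-4}$\\ \hline
\end{tabular}
\caption{The right side of eq.~(\ref{number}). All entries are rounded upwards.}\label{tab}
\end{center}
\end{table}

\section{Discussion}

Eqs.~(\ref{ratio}) and (\ref{pole}) show that the limits $n\to\infty$ and $M\to\infty$ do not commute. For any mass, infinitely many intercepts change by a finite factor. The amplitude, however, also involves the residues and the continuum, and eq.~(\ref{explicit}) is a sum rule for them. If a subset of the poles changes the amplitude by more than this bound, the rest of the spectrum cancels the excess. This gives a test for any approximate Green function.

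The calculation of ref.~\cite{KLR} need not satisfy such a sum rule. It keeps 100 poles and no continuum, and it uses a normalization which was later revised \cite{KLR15,KLRS}. Its phases are also parameterized in terms of $n$. Since the $\omega_n$ move, equal phases $\eta_n$ in the two theories correspond to different functions $\eta(\omega)$, and so to different infrared physics. Ref.~\cite{KLR15} uses a constant phase but remains semi-classical. We have not determined how much each approximation contributes to the reported effects, and we have not refitted the data.

The suppression does not depend on the threshold being sharp. With the sources $\sqrt w\,\Phi$ held fixed, eq.~(\ref{exact}) holds for a smooth threshold as well. Mass effects give $v=O(k^2/M^2)$ below $M$, so that $|v|\le Ce^{2\mu(t-T)}$ everywhere. Eq.~(\ref{CT}) then gives $|\delta\A_\omega|\le Ce^{-2\mu T}/|\omega|$.

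Our results have three limitations. First, the coefficients and logarithms in eqs.~(\ref{pole}) and (\ref{sharp}) belong to the LO equation with the running prescription of ref.~\cite{KLR}. Second, in NLO we have proved power suppression but have not evaluated its constant, so Table~\ref{tab} is an LO statement for fixed $\kappa\ge0$. Third, eq.~(\ref{number}) measures the change against $e^{0.4Y}\|\Phi_u\|\|\Phi_d\|$. For an amplitude smaller than this scale, the bound on its fractional change is correspondingly weaker.

\section{Summary}

We have determined the response of the discrete BFKL pomeron to a heavy threshold for the full non-local kernel. In LO the high intercepts are rescaled by $\beta/\beta'$, and the gluon density in any window of momenta fixes the coupling at all higher scales. The communication between scales proposed in ref.~\cite{KLR} is therefore exact.

Its strength is that of a power correction. Each fixed intercept and the amplitude change by $1/M^2$ times the factors given in eqs.~(\ref{pole}) and (\ref{sharp}). In LO the power suppression persists to arbitrarily small $x$, and at fixed $x$ it also holds in NLO and for $\omega$-dependent infrared phases. The discrete pomeron thus obeys the decoupling theorem, even though its spectrum as a whole remains sensitive to arbitrarily heavy particles.

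\end{document}
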